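\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\D}{\mathbb D}
\newcommand{\Ha}{\mathbb H}
\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathfrak m}
\newcommand{\id}{{\sf id}}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\End}{End}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Rigidity of convex maps]{Rigidity of convex maps of Levi degenerate and of generic convex domains in $\C^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
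We prove that the rigidity of holomorphic convex maps, found by Suffridge for the polydisc and by Mok and Tsai for symmetric domains of higher rank, does not require any symmetry. Let $D\subset\C^n$ be a convex domain without complex lines, and assume that some open piece of $\partial D$, however small, is smooth and Levi degenerate. Then a biholomorphism from $D$ onto an arbitrary convex domain is affine, or is triangular, or extends to an automorphism of a compact Hermitian symmetric space of rank at least two. We also determine the convex maps of all convex polyhedra without complex lines. Finally, for a Baire generic bounded convex domain $D\subset\C^n$, $n\geq2$, we show that the only holomorphic maps $D\times D\to D$ which are the identity on the diagonal are the convex combinations. In particular, every biholomorphism from such a domain onto a convex domain is affine.
\end{abstract}

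\maketitle

\section{Introduction}

Let $D\subset\C^n$ be a convex domain. A {\sl convex map} of $D$ is a univalent map $F:D\to\C^n$ whose image is convex. Invertible complex affine maps are always convex, and a basic problem is to find out which other convex maps a given domain has.

For $n=1$ the answer is the Riemann mapping theorem. The unit ball $\B^n$ also has many convex maps, since every holomorphic map which is $C^2$-close to the identity on $\overline{\B^n}$ is convex. Their boundary behavior was conjectured by Muir and Suffridge \cite{MS} and determined by Bracci and Gaussier \cite{BG}. Later, Bracci, Gaussier and Zimmer \cite{BGZ} proved that convex maps extend as homeomorphisms of the end compactifications whenever the Kobayashi distance of $D$ is Gromov hyperbolic.

Gromov hyperbolicity excludes analytic discs in $\partial D$. In the classical examples where such discs are present, convex maps are so few that they can be listed. Suffridge \cite{Su} proved that a convex map of the polydisc is, up to an affine map, a product of convex maps of the disc, and Liu and Ren \cite{LR} extended this splitting to products of bounded convex circular domains. Mok and Tsai \cite{MT} proved that the convex realizations of an irreducible bounded symmetric domain of rank at least two are, up to affine maps, the Harish-Chandra realization and its Cayley transforms. All these domains have large groups of symmetries.

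In this paper we show that a local condition on the boundary is enough to force rigidity:

\begin{theorem}\label{main-intro}
Let $D\subset\C^n$, $n\geq2$, be a convex domain which contains no complex affine lines. Suppose that $\partial D$ has a Levi degenerate piece. Then, in suitable affine coordinates on $\C^n$,
\begin{enumerate}
\item every convex map of $D$ is affine, or
\item there exists $1\leq k<n$ such that every convex map of $D$ has, up to post-composing with an affine map, the triangular form
\[
F(z',z'')=(f(z'),g(z',z''))\in\C^k\times\C^{n-k},\qquad z'\in\C^k,\ z''\in\C^{n-k},
\]
or
\item $\C^n$ is a Harish-Chandra chart of an irreducible Hermitian symmetric space $M$ of compact type and of rank at least two, and every convex map of $D$ is, up to post-composing with an affine map, the restriction of an automorphism of $M$. In particular, it is birational.
\end{enumerate}
\end{theorem}

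By a {\sl Levi degenerate piece} we mean a non-empty relatively open subset of $\partial D$ which is a $C^\infty$ hypersurface and whose Levi form has a non-zero kernel at every point. Nothing is required of the rest of $\partial D$, or of the boundary of $F(D)$, and neither domain needs to be bounded. Thus, if $\partial D$ is smooth on a dense open subset (for instance, if $D$ is piecewise smooth or semialgebraic), the theorem applies unless the strongly pseudoconvex points are dense in $\partial D$. Products of domains give examples of (2). The Cayley transform $Z\mapsto Z(I-Z)^{-1}$ of the unit ball of square matrices is an example of (3), with $M$ a Grassmannian. Note that symmetric spaces appear in the conclusion of the theorem but not in its hypothesis.

For {\sl convex polyhedra}, that is, non-empty finite intersections of open real half-spaces, we obtain a complete list:

\begin{theorem}\label{poly-intro}
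Let $D\subset\C^n$, $n\geq2$, be a convex polyhedron which contains no complex affine lines. Then, in suitable affine coordinates, $D=D_1\times\dots\times D_k\times D'$ with $0\leq k\leq n$, $D_j\subset\C$, $D'\subset\C^{n-k}$, and the convex maps of $D$ are exactly the maps
\[
A\circ(f_1\times\dots\times f_k\times\id_{D'}),
\]
where $f_j$ is a convex map of $D_j$ and $A$ is an invertible affine map. In particular, if $D$ has no planar factor, then all its convex maps are affine.
\end{theorem}

Remmert and Stein \cite{RS} (see also \cite{Za}) proved that a proper holomorphic map between two bounded convex polyhedra is affine, provided the source has more than $n$ complex tangent hyperplane directions and these are in general position. In Theorem~\ref{poly-intro} the image is not assumed to be a polyhedron. By Carath\'eodory's extension theorem applied to the $f_j$'s, every convex map of such a polyhedron extends continuously from $\overline D$ to $\C^n\cup\{\infty\}$, as it happens for the ball.

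Finally, we show that the flexibility of the ball is exceptional. Let $\mathcal K_n$ be the set of bounded convex domains of $\C^n$, with the Hausdorff distance between their closures. It is a Baire space, being open in the complete metric space of non-empty compact convex sets.

\begin{theorem}\label{generic-intro}
Let $n\geq2$. There exists a dense $G_\delta$ subset $\mathcal R\subset\mathcal K_n$ such that, for every $D\in\mathcal R$,
\begin{enumerate}
\item if $\Phi:D\times D\to D$ is holomorphic and $\Phi(z,z)=z$ for all $z\in D$, then $\Phi(z,w)=(1-s)z+sw$ for some $s\in[0,1]$,
\item every convex map of $D$ is affine. Hence, a convex domain is biholomorphic to $D$ if and only if it is affinely equivalent to $D$.
\end{enumerate}
\end{theorem}

By a theorem of Klee \cite{Kl}, a generic element of $\mathcal K_n$ is strictly convex and has $C^1$ boundary. So most convex domains are rigid even though their boundaries contain no discs.

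The proofs use the image of $F$ only through the map $F^{-1}(\frac12F(z)+\frac12F(w))$. Maps of this kind are a classical tool for convex maps, see \cite{Su}. The other ingredients are a rescaling at the boundary, in the spirit of \cite{Fr}, the Schwarz lemma in the polydisc, differentiation of a boundary identity along CR vector fields, as in the reflection principle, and the classification of irreducible linear Lie algebras with non-zero prolongation. The idea that boundary discs force a map to preserve a geometric structure in the interior comes from \cite{RS} and \cite{MT}. There the structure is given in advance, while here it has to be built from the Gauss map of the Levi degenerate piece. The smoothness of the piece is used in this construction, and we do not know whether Theorem~\ref{main-intro} holds for a non-smooth open piece covered by discs.

The paper is organized as follows. Section~\ref{geo} deals with the geometry of a Levi degenerate piece, to which we attach a linear Lie algebra $\g$. Section~\ref{preli} contains the function theory and the Lie theory we need. In Proposition~\ref{asymptotic} we show that certain components of $dF^{-1}d^2F$ tend to zero at the piece, and in Proposition~\ref{interior} that they vanish on all of $D$, so that $dF^{-1}d^2F$ takes values in $\g$. Theorems~\ref{poly-intro} and~\ref{generic-intro} are proved in Section~\ref{flat}, and Theorem~\ref{main-intro} in Section~\ref{final} (see Theorem~\ref{main}).

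\section{Geometry of Levi degenerate convex boundaries}\label{geo}

From now on $n\geq2$ and $D\subset\C^n$ is a convex domain. We write $\delta(z)$ for the Euclidean distance from $z\in\overline D$ to $\partial D$. It is a concave function.

Let $U\subset\partial D$ be a relatively open set which is a $C^\infty$ hypersurface. For $p\in U$, let $\nu_p\in(\C^n)^\ast$ be the unique complex linear functional of norm one such that
\[
\re\nu_p(z-p)>0\quad\text{for all }z\in D.
\]
The real tangent space is $T_pU=\ker\re\nu_p$ and the complex tangent space is $\ker\nu_p$. We denote by $\nabla_w$ the derivative along $w\in T_pU$, and we let complex vector fields on $U$ act componentwise on vector valued functions. The second fundamental form
\[
\II_p(w,w'):=-\re\,(\nabla_w\nu)(w'),\qquad w,w'\in T_pU,
\]
is symmetric and positive semidefinite, and its kernel is the kernel of the differential of $\nu$. The vectors of type $(0,1)$ tangent to $U$ are the vectors $\overline L_w:=\frac12(\nabla_w+i\nabla_{iw})$, $w\in\ker\nu_p$. The Levi form is the Hermitian form
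\begin{equation}\label{levi}
\mathcal L_p(v,w):=-(\overline L_w\nu)(v),\qquad v,w\in\ker\nu_p.
\end{equation}
Let $\mathcal N_p\subset\ker\nu_p$ be its kernel. Since $2\mathcal L_p(v,v)=\II_p(v,v)+\II_p(iv,iv)$ and $\II_p\geq0$, we have
\begin{equation}\label{kernels}
\mathcal N_p\subset\ker\II_p.
\end{equation}

\begin{definition}
A Levi degenerate piece $U$ is {\sl regular} if $\II$ and $\mathcal L$ have constant rank on $U$ and there exists $a\in\C^n$, called an {\sl inward vector}, such that $\re\nu_p(a)>0$ for all $p\in U$.
\end{definition}

By lower semicontinuity of the rank, every Levi degenerate piece contains a regular one. On a regular piece, $\mathcal N$ is a smooth complex vector bundle of positive rank. The first lemma is a classical property of hypersurfaces with degenerate Gauss map.

\begin{lemma}\label{discs}
Let $U$ be a regular piece and let $K\subset U$ be compact. Then there exists $\rho>0$ such that $p+e\in U$ and $\nu_{p+e}=\nu_p$ for all $p\in K$ and all $e\in\mathcal N_p$ with $\|e\|\leq\rho$.
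\end{lemma}

\begin{proof}
Choose $\rho>0$ such that all points of $\partial D$ at distance less than $2\rho$ from $K$ belong to $U$. Fix $p\in K$. By the constant rank theorem, $S:=\{q\in U:\nu_q=\nu_p\}$ is a submanifold, with $T_pS=\ker\II_p$. Moreover $S=U\cap C$, where
\[
C:=\{q\in\overline D:\re\nu_p(q-p)=0\}
\]
is a closed convex subset of $\partial D$. Being relatively open in $C$, the manifold $S$ has the same dimension as the affine hull $H$ of $C$. Hence $S$ is open in $H$, and $H=p+\ker\II_p$. Let $B$ be the open ball of center $p$ and radius $2\rho$. Then $S\cap B=C\cap B$ is open and closed in $H\cap B$, so that $H\cap B\subset S$. We conclude by \eqref{kernels}.
\end{proof}

Let $\mathcal T_p\subset(\C^n)^\ast$ be the annihilator of $\mathcal N_p$. Clearly, $\nu_p\in\mathcal T_p$. We say that a smooth complex vector field $V$ on $U$ is {\sl vertical} if $V\nu=f\nu$ for some smooth complex function $f$.

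\begin{lemma}\label{span}
Let $U$ be a regular piece and let $X$ be a smooth complex vector field on $U$. Then
\begin{enumerate}
\item $X\nu$ is a section of $\mathcal T$,
\item every smooth section of $\mathcal T$ has the form $\overline L\nu+f\nu$, where $\overline L$ is a smooth vector field of type $(0,1)$ on $U$ and $f$ is a smooth function,
\item $X$ is the sum of a vector field of type $(0,1)$ and of a vertical one.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w\in T_pU$ and $e\in\mathcal N_p$. By \eqref{kernels}, the real part of $\nabla_w\nu$ vanishes on $e$ and on $ie$. Hence $(\nabla_w\nu)(e)=0$, which gives (1). By \eqref{levi}, the restrictions to $\ker\nu_p$ of the functionals $\overline L_w\nu$ fill the annihilator of $\mathcal N_p$ in $(\ker\nu_p)^\ast$. Therefore the bundle map $(\overline L,f)\mapsto\overline L\nu+f\nu$ is onto $\mathcal T$. It then has a smooth right inverse, and (2) follows. Finally, (3) is obtained by applying (2) to $X\nu$.
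\end{proof}

For $\ell\in(\C^n)^\ast$ and $e\in\C^n$, we denote by $\ell\otimes e\in\End(\C^n)^\ast$ the functional $A\mapsto\ell(Ae)$. The next lemma will allow us to freeze the coefficients of a boundary identity.

\begin{lemma}\label{freeze}
Every Levi degenerate piece contains a regular piece $U$ with the following property. Let $\mathcal Z$ be a $C^\infty(U,\C)$-module of smooth maps $U\to\End(\C^n)^\ast$. Suppose that $\mathcal Z$ contains $\nu\otimes e$ for every smooth section $e$ of $\mathcal N$, and that $\overline L\mathcal Z\subset\mathcal Z$ for every smooth vector field $\overline L$ of type $(0,1)$ on $U$. Then $\mathcal Z$ contains the constant map $\nu_p\otimes e$, for every $p\in U$ and $e\in\mathcal N_p$.
\end{lemma}

\begin{proof}
We start with any regular piece $U_0$ inside the given one. Let $\mathcal S_0$ be the $C^\infty(U_0,\C)$-module generated by the maps $\nu\otimes e$, with $e$ a smooth section of $\mathcal N$. Inductively, let $\mathcal S_{m+1}$ be the module generated by $\mathcal S_m$ and by the maps $\overline Lc$, with $c\in\mathcal S_m$ and $\overline L$ of type $(0,1)$. We claim that
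\begin{equation}\label{vertical}
V\mathcal S_m\subset\mathcal S_m\quad\text{for every vertical $V$ and every }m\geq0.
\end{equation}
By the Leibniz rule, it is enough to check this on generators.

Let $V\nu=f\nu$ and let $e$ be a section of $\mathcal N$. Differentiating $\nu(e)=0$ we get $\nu(Ve)=0$. If $X$ is any complex vector field, then $VX\nu=[V,X]\nu+X(f\nu)$ is a section of $\mathcal T$ by Lemma~\ref{span}(1). Hence, differentiating $(X\nu)(e)=0$, we get $(X\nu)(Ve)=0$. By Lemma~\ref{span}(2), $Ve$ is a section of $\mathcal N$. Thus $V(\nu\otimes e)=f\nu\otimes e+\nu\otimes Ve\in\mathcal S_0$, and \eqref{vertical} holds for $m=0$.

Assume \eqref{vertical} holds for $m$, and let $c\in\mathcal S_m$. By Lemma~\ref{span}(3), we can write $[V,\overline L]=\overline L'+V'$ with $\overline L'$ of type $(0,1)$ and $V'$ vertical. Then
\[
V\overline Lc=\overline LVc+\overline L'c+V'c\in\mathcal S_{m+1},
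\]
and the claim is proved.

By \eqref{vertical} and Lemma~\ref{span}(3), the module $\mathcal S:=\bigcup_m\mathcal S_m$ is stable under all vector fields. Let $d$ be the maximum of the dimensions of the spaces $S(p):=\{c(p):c\in\mathcal S\}$, $p\in U_0$. Choose $c_1,\dots,c_d\in\mathcal S$ and a non-empty connected open set $U\subset U_0$ on which they are pointwise linearly independent. On $U$, every element of $\mathcal S$ is a combination of the $c_j$'s with smooth coefficients. In particular, the first derivatives of $c_1\wedge\dots\wedge c_d$ are multiples of $c_1\wedge\dots\wedge c_d$. Hence $S(p)$ is a fixed space $S$ for $p\in U$. Therefore every constant map with value in $S$, and in particular $\nu_p\otimes e$, is a combination of the $c_j$'s with coefficients in $C^\infty(U,\C)$. Since $c_j|_U\in\mathcal Z$ for all $j$, we are done.
\end{proof}

\begin{definition}
A regular piece $U$ with the property stated in Lemma~\ref{freeze} is called a {\sl good piece}. For such a piece we let
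\[
\g_U:=\{A\in\End(\C^n):\nu_p(Ae)=0\ \text{ for all }p\in U,\ e\in\mathcal N_p\}.
\]
\end{definition}

\begin{lemma}\label{algebra}
The space $\g_U$ is a complex Lie subalgebra of $\End(\C^n)$. Moreover, $\{\nu_p\circ A:A\in\g_U\}\neq(\C^n)^\ast$ for every $p\in U$.
\end{lemma}

\begin{proof}
By definition, $A\in\g_U$ if and only if $\nu\circ A$ is a section of $\mathcal T$. Since $\mathcal N_p\neq0$, this proves the second statement. Let $A,B\in\g_U$. By Lemma~\ref{span}(2), $\nu\circ A=X\nu+f\nu$ and $\nu\circ B=Y\nu+h\nu$ for some vector fields $X,Y$ and functions $f,h$. Since $B$ is constant, modulo sections of $\mathcal T$ we have
\[
\nu\circ AB=X(\nu\circ B)+f\,\nu\circ B\equiv XY\nu.
\]
Similarly, $\nu\circ BA\equiv YX\nu$. Hence $\nu\circ[A,B]\equiv[X,Y]\nu\equiv0$.
\end{proof}

\section{Holomorphic means, boundary values and prolongations}\label{preli}

We denote by $\D$ the unit disc and by $\Ha:=\{\lambda\in\C:\re\lambda>0\}$ the right half-plane.

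\subsection{Holomorphic means}
A {\sl mean} on $D$ is a holomorphic map $\Phi:D\times D\to D$ such that $\Phi(z,z)=z$ for all $z\in D$. We do not require $\Phi$ to be symmetric. For $v$ small we write
\begin{equation}\label{taylor}
\Phi(z,z+v)=z+\sum_{k\geq1}P_k(z)(v,\dots,v),
\end{equation}
where $P_k(z)$ is a symmetric $k$-linear map with values in $\C^n$, holomorphic in $z\in D$.

If $F$ is a convex map of $D$, then $\Phi_F(z,w):=F^{-1}(\frac12F(z)+\frac12F(w))$ is a mean. Let
\[
\Gamma_z(v,w):=(dF_z)^{-1}d^2F_z(v,w).
\]
Expanding the identity $2F(\Phi_F(z,z+v))=F(z)+F(z+v)$ to the second order in $v$, we find that for $\Phi_F$ it holds
\begin{equation}\label{gamma}
P_1(z)=\tfrac12\id,\qquad P_2(z)=\tfrac18\Gamma_z.
\end{equation}

\begin{lemma}\label{growth}
Suppose $D$ contains no complex affine lines, and let $\Phi$ be a mean on $D$. Then $\delta(z)^2\|P_2(z)\|$ is bounded on bounded subsets of $D$.
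\end{lemma}

\begin{proof}
Since $D$ is an intersection of half-spaces and contains no complex lines, there exist a basis $\ell_1,\dots,\ell_n$ of $(\C^n)^\ast$ and real numbers $b_j$ such that $\re\ell_j>b_j$ on $D$. If $\|v\|=1$, the function $\zeta\mapsto\ell_j(\Phi(z,z+\zeta\delta(z)v))-b_j$ has positive real part on $\D$. Carath\'eodory's inequality for its second coefficient gives $\delta(z)^2|\ell_j(P_2(z)(v,v))|\leq2(\re\ell_j(z)-b_j)$.
\end{proof}

The following consequence of the Schwarz lemma is closely related to the description of the retractions of the polydisc in \cite{HS}.

\begin{lemma}\label{schwarz}
Let $\Psi=\Psi(\lambda,\mu,\beta):\Ha\times\Ha\times\D\to\Ha$ be holomorphic, and assume $\Psi(\lambda,\lambda,0)=\lambda$ for all $\lambda\in\Ha$. Then $\Psi(\lambda,\lambda,\beta)$ and $\partial_\mu\Psi(\lambda,\lambda,\beta)$ do not depend on $\beta$.
\end{lemma}

\begin{proof}
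At the point $(\lambda,\lambda,0)$, the Schwarz lemma in the polydisc gives
\[
|\partial_\lambda\Psi|+|\partial_\mu\Psi|+\frac{|\partial_\beta\Psi|}{2\re\lambda}\leq1.
\]
Since $\partial_\lambda\Psi+\partial_\mu\Psi=1$ there, we have $\partial_\beta\Psi(\lambda,\lambda,0)=0$. Hence the self-map $(\lambda,\beta)\mapsto(\Psi(\lambda,\lambda,\beta),\beta)$ of $\Ha\times\D$ fixes $(1,0)$ and is tangent to the identity at that point. By Cartan's uniqueness theorem, $\Psi(\lambda,\lambda,\beta)=\lambda$ for all $\lambda,\beta$.

Now the Schwarz lemma applies at every point $(\lambda,\lambda,\beta)$ and gives $|\partial_\lambda\Psi|+|\partial_\mu\Psi|\leq1=\partial_\lambda\Psi+\partial_\mu\Psi$. Therefore the holomorphic function $\partial_\mu\Psi(\lambda,\lambda,\beta)$ is real valued, hence constant.
\end{proof}

\subsection{Boundary values}
We need a standard uniqueness property of boundary values in the sense of distributions. We include a proof for the case at hand. Let $d\sigma$ denote the surface measure.

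\begin{lemma}\label{unique}
Let $U$ be a regular piece with inward vector $a$. Let $g:D\to\C$ be holomorphic, with $\delta^2|g|$ bounded on bounded sets. If
\[
\lim_{t\to0^+}\int_U\varphi(p)g(p+ta)\,d\sigma(p)=0\quad\text{for all }\varphi\in C^\infty_c(U),
\]
then $g\equiv0$.
\end{lemma}

\begin{proof}
Choose affine coordinates $(z_1,z')\in\C\times\C^{n-1}$ such that $0\in U$ and $a=(1,0)$. Near $0$, the hypersurface $U$ is a graph $\re z_1=u(y,z')$, where $y=\im z_1$. Fix $c>0$ with $(c,0)\in D$. For $z\in\overline D$ with $z'$ small, let
\[
h(z):=\frac{(z_1-c)^3}{2}\int_0^1(1-s)^2g(c+s(z_1-c),z')\,ds.
\]
By concavity, $\delta(c+s(z_1-c),z')\geq(1-s)\delta(c,z')$. Thus the integrand is bounded, locally uniformly in $z$, and $h$ is continuous up to $\partial D$. Inside $D$, the function $h$ is holomorphic and $\partial^3h/\partial z_1^3=g$.

In the coordinates $(y,z')$ on $U$, let $T:=(\partial u/\partial y+i)^{-1}\partial/\partial y$. On restrictions of holomorphic functions, $T$ acts as $\partial/\partial z_1$. Hence $T^3[h(\cdot+ta)]=g(\cdot+ta)$. Letting $t\to0$, we get $T^3(h|_U)=0$ near $0$ in the sense of distributions. Since $h$ is continuous, testing with products of a function of $y$ and a function of $z'$ shows that the same equation holds on each arc $U\cap\{z'=\text{const}\}$ near $0$. On such an arc $h$ is then a polynomial of degree at most two in $z_1$. By boundary uniqueness in one variable, $h$ equals this polynomial on the planar convex domain $D\cap\{z'=\text{const}\}$. Therefore $g$ vanishes on an open set.
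\end{proof}

\subsection{Prolongations and Hermitian symmetric spaces}
Let $\g\subset\End(\C^n)$ be a complex Lie subalgebra. For $k\geq1$, its {\sl $k$-th prolongation} $\g^{(k)}$ is the space of symmetric $(k+1)$-linear maps $P$ with values in $\C^n$ such that $P(v_1,\dots,v_k,\cdot)\in\g$ for all $v_1,\dots,v_k\in\C^n$. We identify $P$ with the polynomial vector field $z\mapsto P(z,\dots,z)$. If $\g^{(k)}=0$, then $\g^{(k+1)}=0$.

Let $M$ be an irreducible Hermitian symmetric space of compact type and of dimension $n$. A Harish-Chandra chart identifies $\C^n$ with a Zariski open subset of $M$. In such a chart the Lie algebra of holomorphic vector fields on $M$ is $\m_{-1}\oplus\m_0\oplus\m_1$, where $\m_j$ consists of homogeneous polynomial vector fields of degree $j+1$. The space $\m_{-1}$ contains all constant fields, and $\m_0\subset\End(\C^n)$ is the complexified isotropy algebra. If the rank of $M$ is at least two, that is, if $M$ is not the projective space, then (see \cite{KN}, or \cite[Section~3.1]{FH})
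\begin{equation}\label{prol}
\m_1=\m_0^{(1)}.
\end{equation}
We use the following theorem of \'E.~Cartan, Kobayashi and Nagano (see \cite{KN}, and \cite[Theorem~1.1]{FH} for this formulation):

\begin{theorem}\label{CKN}
Let $\g\subset\End(\C^n)$ be a complex Lie subalgebra which acts irreducibly on $\C^n$.
\begin{enumerate}
\item If $\g^{(2)}\neq0$, then $\g$ is $\mathfrak{gl}(\C^n)$ or $\mathfrak{sl}(\C^n)$ or, for $n$ even, a symplectic algebra $\mathfrak{sp}(\C^n)$ or a conformal symplectic algebra $\mathfrak{csp}(\C^n)$.
\item If $\g^{(2)}=0$ and $\g^{(1)}\neq0$, then, up to a linear change of coordinates, $\g$ is the algebra $\m_0$ of an irreducible Hermitian symmetric space of compact type and of rank at least two.
\end{enumerate}
\end{theorem}

\section{Boundary behavior of holomorphic means}\label{boundary}

We first show that each disc of a regular piece imposes an asymptotic constraint on the coefficients in \eqref{taylor}.

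\begin{proposition}\label{asymptotic}
Let $\Phi$ be a mean on $D$, let $U$ be a regular piece with inward vector $a$, and let $K\subset U$ be compact. Then, for every $v\in\C^n$ and $k\geq2$,
\[
\lim_{t\to0^+}\nu_p\big(P_1(p+ta)e\big)=0,\qquad
\lim_{t\to0^+}\nu_p\big(P_k(p+ta)(v,e,\dots,e)\big)=0,
\]
uniformly for $p\in K$ and $e\in\mathcal N_p$ with $\|e\|\leq1$.
\end{proposition}

\begin{proof}
Let $\rho$ be given by Lemma~\ref{discs}. By homogeneity in $e$ and by compactness, it is enough to prove that the two quantities tend to zero along any sequences $t_j\to0^+$, $p_j\to p$ in $K$, and $e_j\in\mathcal N_{p_j}$ with $\|e_j\|\leq\rho$. By linearity in $v$, we can assume $\nu_p(v)\neq0$. For $j$ large, set
\[
\nu_j:=\nu_{p_j},\quad \lambda_j:=\nu_j(a),\quad v_j:=\frac{v}{\nu_j(v)},\quad z_j:=p_j+t_ja.
\]
Note that $\lambda_j\to\nu_p(a)\in\Ha$. Consider the affine maps
\[
\iota_j(\lambda,\beta):=p_j+\beta e_j+t_j\big(a+(\lambda-\lambda_j)v_j\big),\qquad(\lambda,\beta)\in\Ha\times\D.
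\]

We claim that $\iota_j$ maps any given compact subset of $\Ha\times\D$ into $D$ for $j$ large. Indeed, by Lemma~\ref{discs}, the point $q:=p_j+\beta e_j$ stays in a fixed compact subset of $U$, and $\nu_q=\nu_j$. The vector $b:=a+(\lambda-\lambda_j)v_j$ stays bounded, and $\re\nu_q(b)=\re\lambda$ is bounded below by a positive constant. Since $U$ is smooth, $q+t_jb\in D$ for $j$ large, uniformly in $(\lambda,\beta)$.

Therefore the functions
\[
\Psi_j(\lambda,\mu,\beta):=\frac1{t_j}\,\nu_j\Big(\Phi\big(\iota_j(\lambda,0),\iota_j(\mu,\beta)\big)-p_j\Big)
\]
are holomorphic near any given compact subset of $\Ha\times\Ha\times\D$ for $j$ large. They take values in $\Ha$, because $\Phi$ takes values in $D$. Moreover $\Psi_j(\lambda,\lambda,0)=\lambda$, because $\Phi$ is a mean. By Montel's theorem, every subsequence of $\{\Psi_j\}$ has a subsequence which converges uniformly on compacta to a function $\Psi$ as in Lemma~\ref{schwarz}. It follows that
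\begin{equation}\label{derivatives}
\partial_\beta\Psi_j(\lambda_j,\lambda_j,0)\to0,\qquad
\partial_\beta^{k-1}\partial_\mu\Psi_j(\lambda_j,\lambda_j,0)\to0\quad(k\geq2).
\end{equation}

On the other hand, $\iota_j(\lambda_j+\alpha,\beta)=z_j+w$ with $w=t_j\alpha v_j+\beta e_j$. Hence, by \eqref{taylor}, for $\alpha,\beta$ small,
\[
\Psi_j(\lambda_j,\lambda_j+\alpha,\beta)=\lambda_j+\frac1{t_j}\sum_{k\geq1}\nu_j\big(P_k(z_j)(w,\dots,w)\big).
\]
The coefficient of $\beta$ is $t_j^{-1}\nu_j(P_1(z_j)e_j)$, and the coefficient of $\alpha\beta^{k-1}$ is $k\,\nu_j(P_k(z_j)(v_j,e_j,\dots,e_j))$. The statement now follows from \eqref{derivatives}.
\end{proof}

In Proposition~\ref{asymptotic} the pair $(\nu_p,e)$ is tied to the boundary point which is approached. The key step is that the same constraint holds at every point of $D$.

\begin{proposition}\label{interior}
Suppose $D$ contains no complex affine lines. Let $U$ be a good piece and let $\Phi$ be a mean on $D$. Then $P_2(z)\in\g_U^{(1)}$ for every $z\in D$.
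\end{proposition}

\begin{proof}
Fix $v\in\C^n$ and an inward vector $a$. Let $A(z):=P_2(z)(v,\cdot)\in\End(\C^n)$ and $A_t(p):=A(p+ta)$. The map $A_t$ is defined near any given compact subset of $U$ for $t>0$ small. Let $\mathcal Z$ be the set of smooth maps $c:U\to\End(\C^n)^\ast$ such that
\[
\lim_{t\to0^+}\int_U\varphi\,\langle c,A_t\rangle\,d\sigma=0\quad\text{for all }\varphi\in C_c^\infty(U).
\]
Clearly, $\mathcal Z$ is a $C^\infty(U,\C)$-module. By Proposition~\ref{asymptotic}, it contains $\nu\otimes e$ for every smooth section $e$ of $\mathcal N$.

Let $c\in\mathcal Z$ and let $\overline L$ be a vector field of type $(0,1)$ on $U$. Since $A$ is holomorphic, $\overline LA_t=0$. Hence, denoting by ${}^t\overline L$ the formal transpose of $\overline L$,
\[
\int_U\varphi\,\langle\overline Lc,A_t\rangle\,d\sigma
=\int_U\varphi\,\overline L\langle c,A_t\rangle\,d\sigma
=\int_U({}^t\overline L\varphi)\,\langle c,A_t\rangle\,d\sigma\longrightarrow0.
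\]
Thus $\overline Lc\in\mathcal Z$.

Since $U$ is good, $\mathcal Z$ contains the constant map $\nu_p\otimes e$ for every $p\in U$ and $e\in\mathcal N_p$. Together with Lemma~\ref{growth}, this says that the holomorphic function $g(z):=\nu_p(A(z)e)$ satisfies the hypotheses of Lemma~\ref{unique}. Hence $g\equiv0$, that is, $A(z)\in\g_U$ for all $z\in D$.
\end{proof}

\section{Polyhedra and generic convex domains}\label{flat}

\begin{definition}
Let $\ell\in(\C^n)^\ast\setminus\{0\}$. We say that $D$ has a {\sl flat piece with normal $\ell$} if $\partial D$ contains a non-empty open subset of a real hyperplane $\{\re\ell=\text{const}\}$.
\end{definition}

\begin{lemma}\label{facet}
Suppose $D$ has a flat piece with normal $\ell$, and let $\Phi$ be a mean on $D$. Then, for all $z\in D$, $e\in\ker\ell$, $v\in\C^n$ and $k\geq2$,
\[
\ell\big(P_1(z)e\big)=0,\qquad\ell\big(P_k(z)(v,e,\dots,e)\big)=0.
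\]
\end{lemma}

\begin{proof}
A flat piece is a regular piece on which $\nu$ is a constant multiple of $\ell$ and $\mathcal N=\ker\ell$. By Proposition~\ref{asymptotic}, the two holomorphic functions of $z$ in the statement extend continuously by zero to the piece. By Schwarz reflection, they vanish identically.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{poly-intro}]
We can assume $0\in D$. Write $D=\bigcap_{j=1}^N\{\re\ell_j>b_j\}$ with $N$ minimal. Then $D$ has a flat piece with normal $\ell_j$ for each $j$. The $\ell_j$'s span $(\C^n)^\ast$, because $D$ contains no complex lines. Let
\[
\mathfrak a:=\{A\in\End(\C^n):\ell_j\circ A\in\C\ell_j\ \text{ for }j=1,\dots,N\}.
\]
The elements of $\mathfrak a$ are all diagonal in the coordinates given by $n$ independent $\ell_j$'s. Let $\C^n=E_1\oplus\dots\oplus E_r$ be the decomposition into joint eigenspaces of $\mathfrak a$. Each $\ell_j$ is a joint eigenvector of the transposed maps, so it vanishes on all the $E_i$'s but one. Hence $D=D_1\times\dots\times D_r$ with $D_i\subset E_i$. We order the factors so that $\dim E_i=1$ exactly for $i\leq k$, and we let $D'$ be the product of the remaining ones.

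Let $F$ be a convex map of $D$. Post-composing with an affine map, we can assume $F(0)=0$ and $dF_0=\id$. By \eqref{gamma} and Lemma~\ref{facet}, $\Gamma_z(v,\cdot)\in\mathfrak a$ for all $z$ and $v$. Since $\Gamma_z$ is symmetric,
\begin{equation}\label{lines}
\Gamma_z(v,w)\in\C v\cap\C w\quad\text{for all }v,w\in E_1\cup\dots\cup E_r.
\end{equation}
Thus $d^2F_z$ vanishes on $E_i\times E_{i'}$ for $i\neq i'$. If $i>k$, it also vanishes on $E_i\times E_i$, since linearly independent pairs are dense there. It follows that $F(z)=\sum_iF_i(z_i)$, where $z_i\in D_i$, $F_i(0)=0$, and $F_i(z_i)=z_i$ for $i>k$. For $i\leq k$, \eqref{lines} says that $F_i''$ is a multiple of $F_i'$. Hence $F_i'$ has constant direction, and $F_i$ takes values in $E_i$. So $F=F_1\times\dots\times F_k\times\id_{D'}$. Finally, such a product is a convex map if and only if all its factors are.
\end{proof}

\begin{remark}
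Suppose that a convex domain has flat pieces with normals $\ell_1,\dots,\ell_{n+1}$, any $n$ of which are linearly independent. Then the corresponding algebra $\mathfrak a$ is $\C\,\id$, and \eqref{lines} shows that all convex maps of the domain are affine. There are bounded convex domains with $C^\infty$ boundary of this kind arbitrarily close to $\B^n$ in the Hausdorff distance.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{generic-intro}]
Given a mean, let $Q_1(z)$ be the traceless part of $P_1(z)$, and let $Q_k(z):=P_k(z)$ for $k\geq2$. For integers $k,m\geq1$, let $\mathcal A_{k,m}$ be the set of $D\in\mathcal K_n$ for which there exist a mean on $D$ and a point $z\in D$ such that
\[
\delta(z)\geq1/m,\qquad\|Q_k(z)\|\geq1/m.
\]

We first show that $\mathcal A_{k,m}$ is closed. Let $D_j\in\mathcal A_{k,m}$ converge to $D\in\mathcal K_n$, and let $\Phi_j$, $z_j$ be corresponding means and points. By convexity, every compact subset of $D$ is contained in $D_j$ for $j$ large. Passing to a subsequence, $z_j$ converges to a point $z\in D$ with $\delta(z)\geq1/m$, and $\Phi_j$ converges uniformly on compacta to a holomorphic map $\Phi:D\times D\to\overline D$ which is the identity on the diagonal. The maximum principle, applied to the supporting functionals of $D$, shows that $\Phi$ takes values in $D$. Since the Taylor coefficients converge, $D\in\mathcal A_{k,m}$.

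Next we show that $\mathcal A_{k,m}$ has empty interior. Let $W_1$ be the space of traceless endomorphisms of $\C^n$ and, for $k\geq2$, let $W_k$ be the space of symmetric $k$-linear maps with values in $\C^n$. For $\ell\neq0$, let $W_k(\ell)\subset W_k$ be the subspace defined by the equations of Lemma~\ref{facet}. We claim that
\begin{equation}\label{intersection}
\bigcap_{\ell\neq0}W_k(\ell)=0.
\end{equation}
Let $P$ belong to the intersection. If $k=1$, every non-zero vector is an eigenvector of $P$. So $P$ is scalar and traceless, hence zero. If $k\geq2$, then $P(v,e,\dots,e)\in\C e$ for all $v,e$. In particular $P(e,\dots,e)=q(e)e$ for some holomorphic function $q$ on $\C^n\setminus\{0\}$. Differentiating in the direction $v$, we get
\[
kP(v,e,\dots,e)=dq_e(v)e+q(e)v.
\]
Choosing $v\notin\C e$, which is possible since $n\geq2$, we obtain $q=0$. This proves \eqref{intersection}.

Since $W_k$ is finite dimensional, there exist pairwise non-proportional functionals $\ell_1,\dots,\ell_N$ such that $\bigcap_jW_k(\ell_j)=0$. Given $D_0\in\mathcal K_n$, define inductively
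\[
D_j:=D_{j-1}\cap\Big\{\re\ell_j>\epsilon_j+\inf_{D_{j-1}}\re\ell_j\Big\},\qquad j=1,\dots,N.
\]
For $\epsilon_j>0$ small, $D_j$ is as close as we like to $D_{j-1}$ and has a flat piece with normal $\ell_j$. It also keeps a part of each flat piece created before, because $\re\ell_j$ is not constant on any of them. By Lemma~\ref{facet}, every mean on $D_N$ has $Q_k\equiv0$. Hence $D_N\notin\mathcal A_{k,m}$.

By Baire's theorem, $\mathcal R:=\mathcal K_n\setminus\bigcup_{k,m}\mathcal A_{k,m}$ is a dense $G_\delta$ set. Let $D\in\mathcal R$ and let $\Phi$ be a mean on $D$. All the $Q_k$'s vanish, so $\Phi(z,w)=z+s(z)(w-z)$ for some holomorphic function $s$. The same applies to the mean $(z,w)\mapsto\Phi(w,z)$, and gives $\Phi(z,w)=w+\tilde s(w)(z-w)$. Therefore $s(z)+\tilde s(w)=1$ for $z\neq w$, and $s$ is a constant.

It remains to see that $s\in[0,1]$. Let $H(\ell):=\sup_D\re\ell$. Since $(1-s)D+sD\subset D$, we have $H((1-s)\ell)+H(s\ell)\leq H(\ell)$. Fix $\ell\neq0$, replace it by $e^{i\theta}\ell$ and integrate over $\theta\in[0,2\pi]$. Since $\int_0^{2\pi}H(e^{i\theta}\ell)\,d\theta>0$, we get $|1-s|+|s|\leq1$. This proves (1). Statement (2) follows from (1) and \eqref{gamma}.
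\end{proof}

\section{Rigidity of convex maps}\label{final}

By Lemma~\ref{freeze}, every Levi degenerate piece contains a good piece. Hence Theorem~\ref{main-intro} is a consequence of the following more precise statement.

\begin{theorem}\label{main}
Let $D\subset\C^n$ be a convex domain which contains $0$ and contains no complex affine lines. Let $U\subset\partial D$ be a good piece and let $\g:=\g_U$. Then
\begin{enumerate}
\item $\g^{(1)}=0$, and every convex map of $D$ is affine, or
\item $\g$ has an invariant subspace $E\neq0,\C^n$, and, in linear coordinates $(z',z'')$ such that $E=\{z'=0\}$, every convex map $F$ of $D$ with $dF_0=\id$ has the form $(f(z'),g(z',z''))$, or
\item in suitable linear coordinates, $\g$ is the algebra $\m_0$ of an irreducible Hermitian symmetric space $M$ of compact type and of rank at least two, and every convex map $F$ of $D$ with $F(0)=0$ and $dF_0=\id$ is the restriction of the automorphism $\exp\xi$ of $M$, where $\xi(z):=\frac12d^2F_0(z,z)$ belongs to $\m_1$.
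\end{enumerate}
\end{theorem}

\begin{proof}
Let $F$ be a convex map of $D$. Post-composing with an affine map does not change $\Gamma$, so we can assume $F(0)=0$ and $dF_0=\id$. By \eqref{gamma} and Proposition~\ref{interior},
\begin{equation}\label{values}
\Gamma_z\in\g^{(1)}\quad\text{for all }z\in D.
\end{equation}
If $\g^{(1)}=0$, then $d^2F\equiv0$ and we are in case (1).

By Lemma~\ref{algebra}, $\g$ is the Lie algebra of a connected Lie subgroup $G$ of $GL(n,\C)$, not necessarily closed. For $z\in D$, the path $B(t):=dF_{tz}$, $t\in[0,1]$, satisfies $B(0)=\id$ and $B(t)^{-1}B'(t)=\Gamma_{tz}(z,\cdot)\in\g$. Hence $z\mapsto dF_z$ is a smooth map from $D$ to $G$.

Assume that $\g$ has an invariant subspace $E=\{z'=0\}$ different from $0$ and $\C^n$. Then $dF_z(E)=E$ for all $z\in D$. Writing $F=(f,g)$, this means that $\partial f/\partial z''=0$. The slices $D\cap\{z'=\text{const}\}$ are convex, hence connected, so $f$ depends only on $z'$. This is case (2).

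We are left with the case where $\g$ is irreducible and $\g^{(1)}\neq0$. Each of the four algebras in Theorem~\ref{CKN}(1) contains $\mathfrak{sl}(\C^n)$ or $\mathfrak{sp}(\C^n)$, and the corresponding groups act transitively on $(\C^n)^\ast\setminus\{0\}$. If $\g$ were one of them, we would have $\{\ell\circ A:A\in\g\}=(\C^n)^\ast$ for all $\ell\neq0$, against Lemma~\ref{algebra}. Therefore $\g^{(2)}=0$ and, by Theorem~\ref{CKN}(2), $\g=\m_0$ for a space $M$ as in (3).

By \eqref{values} and \eqref{prol}, $\xi=\frac12\Gamma_0$ belongs to $\m_1$. Thus it is a holomorphic vector field on the compact manifold $M$, and $\tau:=\exp\xi$ is an automorphism of $M$. Near $0$ we have $\tau(z)=z+\xi(z)+O(\|z\|^3)$. Since $d\xi_z\in\g$ for all $z$, the differential of the flow of $\xi$ is, near $0$, a smooth map with values in $G$. Hence the germ $R:=\tau^{-1}\circ F$ at $0$ satisfies $R(z)=z+O(\|z\|^3)$, and $dR$ is a smooth map with values in $G$. In particular,
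\begin{equation}\label{last}
(dR_z)^{-1}d^2R_z(v,\cdot)\in\g\quad\text{for all }v\in\C^n\text{ and all $z$ near }0.
\end{equation}
Assume by contradiction that $R\neq\id$, and let $P$ be the first non-zero homogeneous term of $R-\id$. Its degree $k$ is at least three. Taking the term of degree $k-2$ in $z$ in \eqref{last}, we get $d^2P_z(v,\cdot)\in\g$ for all $z,v$. By polarization, $P\in\g^{(k-1)}=0$, a contradiction. Hence $F=\tau$ near $0$ and, by the identity principle for maps into $M$, on all of $D$.
\end{proof}

\begin{remark}
The last paragraph of the proof is a direct argument for a special case of a theorem of Ochiai \cite{Oc}.
\end{remark}

\begin{remark}
If $e^{tA}(D)=D$ for all real $t$, then $\nu_p\circ e^{-tA}$ is a positive multiple of $\nu_{e^{tA}p}$. Differentiating at $t=0$ and using Lemma~\ref{span}(1), we see that $A\in\g_U$. Hence, if a connected Lie group of linear automorphisms of $D$ acts irreducibly on $\C^n$, then $\g_U$ is irreducible and all convex maps of $D$ are birational. This applies to the Harish-Chandra realization of an irreducible bounded symmetric domain of rank at least two, and gives a new proof of the birationality of the maps which are classified in \cite{MT}.
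\end{remark}

\end{document}
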